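\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}

\begin{document}
\title[Optimal control of cycles of any length]{Generalized Suffridge polynomials and optimal delayed feedback control of cycles of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every cycle length $T$ and every number of delays, we find the largest interval of negative multipliers that one nonlinear delayed feedback control can stabilize. The exact value was known for $T=1,2$. The extremal mapping is unique, even among complex polynomials. It is given by the generalized Suffridge polynomial, which we show to be univalent. This proves three conjectures of Dmitrishin, Stokolos and Tohaneanu. For $T=2$ we also find the largest stabilizable disc of complex multipliers of the form $|\mu+r|<r$.
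\end{abstract}
\maketitle

\section{Introduction}

Two inequalities of Fej\'er describe a non-negative trigonometric polynomial with a given mean value: one bounds its first harmonic, the other its maximum. Dmitrishin, Khamitova, Korenovskyi and Stokolos \cite{DKKS} (see also \cite{DHKKS}) found that these inequalities determine the best delayed feedback controls for equilibria and for $2$-cycles. In both cases the extremal mapping comes from a univalent polynomial of Suffridge \cite{Su}.

A candidate for cycles of any length $T$ was proposed in \cite{DKST,DST}. For integers $n\ge2$ and $T\ge1$ put
$$
\theta=\frac{\pi T}{2+(n-1)T},\qquad \psi_j=\frac{\pi(2+(2j-1)T)}{2+(n-1)T},
$$
and define $p_0(z)=\sum_{j=1}^na_j^0z^{j-1}$ by
\begin{equation}\label{coef}
a_j^0=K\,\bigl(1+(n-j)T\bigr)\prod_{l=1}^{j-1}\frac{\sin(n-l)\theta}{\sin l\theta},
\end{equation}
where $K$ is chosen so that $p_0(1)=1$. All $a_j^0$ are positive, because $(n-1)\theta<\pi$. The \emph{generalized Suffridge polynomial} is $S_n^{(T)}(z)=zp_0(z^T)/a_1^0$. We write $F_0(z)=zp_0(z)^T$ and
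\begin{equation}\label{M}
M_n(T)=
\begin{cases}
\displaystyle\Bigl(\prod_{j=1}^{(n-1)/2}\tan^2\frac{\psi_j}2\Bigr)^T,& n\text{ odd},\\[14pt]
\displaystyle\Bigl(\Bigl(n-1+\frac2T\Bigr)\prod_{j=1}^{(n-2)/2}\tan^2\frac{\psi_j}2\Bigr)^T,& n\text{ even}.
\end{cases}
\end{equation}

Our main result, Theorem \ref{ray}, is the following extremal property. If $p$ is a complex polynomial of degree at most $n-1$ and $zp(z)^T$ omits the ray $(-\infty,-1]$ in the unit disc $\D$, then $|zp(z)^T|\le M_n(T)$ on $\cD$. The bound is attained exactly by the rotations of $M_n(T)F_0$, and $F_0$ is univalent. It follows that $M_n(T)$ is the exact stabilization threshold for all $n$ and $T$ (Theorem \ref{control}).

\section{Optimal stabilization and polynomial mappings}

Suppose that the system $x_{k+1}=f(x_k)$ has a $T$-cycle with multiplier $\mu$. Adding the control
$$
u_k=-\sum_{j=1}^{n-1}\varepsilon_j\bigl(f(x_{k-jT+T})-f(x_{k-jT})\bigr),
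$$
which vanishes on the cycle, gives the system
$$
x_{k+1}=\sum_{j=1}^na_jf(x_{k-jT+T}),\qquad \sum_{j=1}^na_j=1,\quad \varepsilon_j=a_{j+1}+\dots+a_n.
$$
Let $p(z)=a_1+a_2z+\dots+a_nz^{n-1}$ and $F_p(z)=zp(z)^T$. The characteristic polynomial of the cycle is
$$
\chi_\mu(\lambda)=\lambda^{(n-1)T+1}\bigl(1-\mu F_p(1/\lambda)\bigr),
$$
see \cite{DKKS,DHKKS}. For a vector system there is one such factor for each multiplier \cite{DST}. We say that $p$ \emph{stabilizes} $\mu$ if all zeros of $\chi_\mu$ lie in $\D$. For $\mu\ne0$ this means
\begin{equation}\label{crit}
1/\mu\notin F_p(\cD).
\end{equation}
Let $\mu_n(T)$ be the supremum of those $\mu^*$ for which some real $p$ with $p(1)=1$ stabilizes all of $(-\mu^*,0)$. The following questions are posed in \cite{DKKS}.

\medskip
{\bf Problem 1.} Compute $\mu_n(T)$ and determine its growth in $n$.

\medskip
{\bf Problem 2.} Given $T$ and $\mu^*$, construct a stabilizing control with the fewest delays.
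\medskip

They are answered there for $T\le2$, where $\mu_n(1)=\cot^2\frac{\pi}{2(n+1)}$ and $\mu_n(2)=n^2$. For $T\ge3$, Dmitrishin, Stokolos and Tohaneanu conjectured that $F_0$ is univalent, that $\mu_n(T)\ge M_n(T)$, and that $\mu_n(T)=M_n(T)$. These are Conjectures A, B and C in the arXiv version of \cite{DST}. They proved there that
\begin{equation}\label{lim}
\lim_{n\to\infty}\frac{M_n(T)}{n^2}=C_T:=\pi^{T-2}\,\Gamma\Bigl(\frac12+\frac1T\Bigr)^{-2T}.
\end{equation}
The univalence of $S_n^{(T)}$ was established for $n=3$ by Dmitrishin, Gray and Stokolos \cite{DGS}, and for $n=4$ by Oganesyan \cite{Og}. As far as we know, all three conjectures were open in general.

Our method is modelled on the maximal range theory of C\'ordova and Ruscheweyh \cite{CR1,CR2}, surveyed in \cite{AR}. That theory treats all polynomials of a given degree with values in a given domain, including slit domains, and so corresponds to $T=1$. Its extremal polynomials have critical points on the circle, separated by points of contact with the boundary, and are univalent when the domain is simply connected. Lemma \ref{var} and Theorem \ref{univ} carry these facts over to the nonlinear family $zp^T$. The use of omitted values in the stabilization problem is due to Solyanik; see \cite{So}.

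\section{Construction of the extremal problem}

From now on
$$
d=n-1\ge1,\qquad \alpha=1/T,\qquad \nu=d/2+\alpha,
$$
so that $\theta=\pi/(2\nu)$ and $\psi_j=\pi(j-\frac12+\alpha)/\nu$. Let $\mathcal P$ be the space of complex polynomials of degree at most $d$.

Call a nonempty closed set $\Lambda\subset\mathbb C$ \emph{radial} if $0\notin\Lambda$ and $\lambda\Lambda\subset\Lambda$ for all $\lambda\ge1$. By \eqref{crit}, after scaling, an interval $(-\mu^*,0)$ and a disc $|\mu+r|<r$ of multipliers lead to the radial sets
$$
\Lambda_1=(-\infty,-1],\qquad \Lambda_2=\{w:\Re w\le-1\},
$$
respectively. Put
$$
\mathcal K(\Lambda)=\{p\in\mathcal P:F_p(\D)\cap\Lambda=\emptyset\},\qquad
M(\Lambda)=\sup_{p\in\mathcal K(\Lambda)}\max_{\cD}|F_p|.
$$
A polynomial $p\in\mathcal K(\Lambda)$ is \emph{extremal} if $|F_p(1)|=M(\Lambda)$.

\begin{lemma}\label{exist}
Extremal polynomials exist for every radial set, and they satisfy $F_p'(1)/F_p(1)>0$. If $\Lambda$ is $\Lambda_1$ or $\Lambda_2$, they also satisfy $F_p(1)\notin\Lambda$.
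\end{lemma}

\begin{proof}
Let $p\in\mathcal K(\Lambda)$ and $w\in\Lambda$. The polynomial $1-F_p/w$ equals $1$ at the origin and has no zeros in $\D$, so its modulus on $\cD$ is at most $2^{dT+1}$. Thus $\mathcal K(\Lambda)$ is bounded. It is closed by Hurwitz's theorem, and it contains a neighborhood of $0$. Hence $M(\Lambda)$ is positive and attained. Replacing $p(z)$ by $e^{i\alpha\gamma}p(e^{i\gamma}z)$ replaces $F_p(z)$ by $F_p(e^{i\gamma}z)$, so the point of maximum can be moved to $1$.

Let $p$ be extremal and $F=F_p$. The number $F'(1)/F(1)$ is real because $|F(e^{it})|$ is maximal at $t=0$. It is at least $1$ by the Schwarz lemma.

Now let $\Lambda$ be $\Lambda_1$ or $\Lambda_2$. The function $G(z)=cz(1+z)^T$, $c>0$, has maximal modulus on $\cD$ only at $z=1$. If $c$ is chosen so that $\min_{\cD}\Re G=-1$, then $G(1)>1$ and $G$ omits $\Lambda$ in $\D$. So $|F(1)|>1$. If $F(1)\in\Lambda$, then $(1-\delta)F(1)-\delta\in\Lambda$ for $0<\delta<1$, by convexity. But $F$ takes this value at a point
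$$
z=1-\delta\Bigl(1+\frac1{F(1)}\Bigr)\frac{F(1)}{F'(1)}+O(\delta^2),
$$
which lies in $\D$ for small $\delta>0$. This is a contradiction.
\end{proof}

\section{Auxiliary results}

In this section $\Lambda$ is any radial set, $p$ is extremal, $F=F_p$, and $F(1)\notin\Lambda$. Put
$$
q(z)=\alpha p(z)+zp'(z),\qquad h(t)=e^{i\alpha t}p(e^{it}).
$$
Then
$$
F'=Tp^{T-1}q,\qquad F(e^{it})=h(t)^T,\qquad h'(t)=ie^{i\alpha t}q(e^{it}),
$$
and $q(1)/p(1)>0$ by Lemma \ref{exist}. Let $E$ be the compact set of $\zeta\in\partial\D$ with $F(\zeta)\in\Lambda$. A real number $s$ is a \emph{contact} if $e^{is}\in E$. Note that $1\notin E$ and that $p\ne0$ on $E$.

\begin{lemma}\label{contact}
If $\zeta=e^{is}\in E$, then $\Re\bigl(q(\zeta)/p(\zeta)\bigr)\ge0$. If in addition $q(\zeta)=0$, then this zero is simple and $h''(s)/h(s)>0$.
\end{lemma}

\begin{proof}
For complex $t$ near $s$ write $F(e^{it})/F(\zeta)=1+\kappa(t-s)^m+\cdots$ with $\kappa\ne0$. As $\delta\to0+$, the value $(1+\delta)F(\zeta)\in\Lambda$ is taken at $m$ points $t=s+(\delta/\kappa)^{1/m}(1+o(1))$. None of them has $\Im t>0$. So no $m$th root of $1/\kappa$ lies in the open upper half-plane. This leaves two cases. Either $m=1$ and $\kappa=iTq(\zeta)/p(\zeta)$ has $\Im\kappa\ge0$, or $m=2$ and $\kappa=Th''(s)/(2h(s))$ is positive.
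\end{proof}

\begin{lemma}\label{var}
The set $E$ is nonempty. The polynomial $q$ has $d$ simple zeros, all on $\partial\D$. Each component of $\partial\D\setminus E$ contains at most one zero of $(z-1)q(z)$.
\end{lemma}

\begin{proof}
We first show that there is no rational function $H=r/q$, $r\in\mathcal P$, without poles on $E$, such that
\begin{equation}\label{H}
\Re H(\zeta)<\Re H(1)\qquad\text{for all }\zeta\in E.
\end{equation}
Suppose there is one. After adding a constant we may assume that $\Re H<0$ on $E$ and $\Re H(1)>0$.

Let $\zeta_1,\dots,\zeta_k$, $0\le k\le d$, be the zeros of $q$ in $E$. By Lemma \ref{contact} they are simple zeros of $F'$. For $\tilde p\in\mathcal P$ near $p$, the polynomial $F_{\tilde p}$ has one critical point near $\zeta_i$, and the corresponding critical value is holomorphic in $\tilde p$. Its differential at $p$ is
$$
\dot p\mapsto T\zeta_i\,p(\zeta_i)^{T-1}\dot p(\zeta_i).
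$$
These $k$ functionals on $\mathcal P$ are linearly independent. They vanish at $r$, since $H$ has no poles on $E$. The implicit function theorem gives a holomorphic family $p_\delta=p+\delta r+O(\delta^2)$ in $\mathcal P$ along which the $k$ critical values are constant. Write $F_\delta=F_{p_\delta}$.

Near each $\zeta\in E$ we have $F_\delta=F\circ\phi_\delta$, where $\phi_\delta(z)$ is holomorphic in $(z,\delta)$ and $\phi_0(z)=z$. If $F'(\zeta)\ne0$, this follows by inverting $F$ locally. If $\zeta=\zeta_i$, then $F_\delta-F(\zeta)$ has a double zero near $\zeta$. So it equals $g_\delta^2$, with $g_\delta(z)$ holomorphic in $(z,\delta)$ and $g_0'(\zeta)\ne0$, and we take $\phi_\delta=g_0^{-1}\circ g_\delta$. In both cases differentiation in $\delta$ gives
$$
\phi_\delta(z)=z\bigl(1+\delta H(z)+O(\delta^2)\bigr).
$$
Hence $|\phi_\delta(z)|<|z|$ in a fixed neighborhood of $\zeta$ for small $\delta>0$, and $F_\delta$ omits $\Lambda$ on the part of this neighborhood inside $\D$. Finitely many such neighborhoods cover $E$. On the rest of $\cD$ the values of $F$ are at a positive distance from $\Lambda$. Therefore $p_\delta\in\mathcal K(\Lambda)$ for small $\delta>0$. But
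$$
\frac{p_\delta(1)}{p(1)}=1+\delta H(1)\frac{q(1)}{p(1)}+O(\delta^2)
$$
has modulus greater than $1$. This contradicts extremality, so \eqref{H} is impossible.

Taking $H=1$ shows that $E\ne\emptyset$. If $\deg q<d$, count $\infty$ as a zero of $q$. Every M\"obius map whose pole is a zero of $q$ then has the form $r/q$. We exclude three cases.

{\it Case 1: $q$ has a zero $b\notin\partial\D$.} A M\"obius map $H$ with pole $b$ sends $\partial\D$ to a circle. After an affine change, this is the unit circle and $H(1)=1$. Then \eqref{H} holds.

{\it Case 2: $q$ has a zero $b$ in the component of $\partial\D\setminus E$ containing $1$.} Here $b\ne1$. Take a M\"obius map $H$ with pole $b$ that is real on $\partial\D\setminus\{b\}$. The set $E$ lies in one of the two open arcs between $1$ and $b$, so $H$ or $-H$ satisfies \eqref{H}.

{\it Case 3: another component contains two zeros $e^{it_1},e^{it_2}$, counted with multiplicity, where $0<t_1\le t_2<2\pi$.} Take the constant multiple $H$ of $(z-1)^2/((z-e^{it_1})(z-e^{it_2}))$ for which
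$$
H(e^{it})=-\frac{\sin^2\frac t2}{\sin\frac{t-t_1}2\,\sin\frac{t-t_2}2}.
$$
Then $H(1)=0$ and $H<0$ on $E$, so \eqref{H} holds again.

Since the zeros of $q$ in $E$ are simple, the lemma follows.
\end{proof}

By Lemma \ref{var}, $q(e^{it})=e^{i\beta}e^{idt/2}Q(t)$, where $\beta$ and $Q$ are real and $Q(0)>0$. The zeros $c_1<\dots<c_d$ of $Q$ in $(0,2\pi)$ are simple. Put
$$
\varphi(t)=\nu t+\beta,\qquad R(t)=\Re\bigl(e^{-i\varphi(t)}h(t)\bigr).
$$
The function $e^{-i\varphi}h'=iQ$ is purely imaginary, so $R'=\nu\,\Im(e^{-i\varphi}h)$. Thus
\begin{equation}\label{supp}
h=e^{i\varphi}\bigl(R+iR'/\nu\bigr),\qquad h'=ie^{i\varphi}Q.
\end{equation}
Geometrically, $R$ is the support function of the curve $h$. The function $e^{idt/2}R(t)$ is a polynomial of degree at most $d$ in $e^{it}$. We have $\Re(q\bar p)(e^{it})=Q(t)R(t)$, and $q(1)/p(1)>0$ gives $R(0)>0$ and $R'(0)=0$.

\begin{lemma}\label{zeros}
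The function $R$ has exactly $d$ zeros $\xi_1<\dots<\xi_d$ in $(0,2\pi)$, and they are simple. The closed intervals $I_j$ with ends $c_j$ and $\xi_j$ (possibly single points) are disjoint. We have $QR<0$ in their interiors, and $QR>0$ on $[0,2\pi]\setminus\bigcup I_j$. If $c_j$ is a contact, then $\xi_j=c_j$.
\end{lemma}

\begin{proof}
Let $s$ be a contact. If $Q(s)\ne0$, then $Q(s)R(s)\ge0$ by Lemma \ref{contact}. In case of equality, $R'(s)\ne0$ because $h(s)\ne0$, so $QR$ changes sign at $s$. Either way $QR$ takes positive values arbitrarily near $s$. If $Q(s)=0$, then Lemma \ref{contact} and \eqref{supp} give $iQ'(s)/(R(s)+iR'(s)/\nu)>0$. Hence $R(s)=0$ and $Q'(s)R'(s)>0$, so $QR>0$ on both sides of $s$.

By Lemma \ref{var}, each interval $[c_j,c_{j+1}]$, $1\le j<d$, contains a contact. So $QR>0$ at some $\tau_j\in(c_j,c_{j+1})$. The same holds at $\tau_0=0$ and $\tau_d=2\pi$. The numbers $Q(\tau_j)$ alternate in sign, and hence so do the numbers $R(\tau_j)$. Thus $R$ has a zero $\xi_j$ in each $(\tau_{j-1},\tau_j)$. By the degree bound these zeros are simple and there are no others. On $[\tau_{j-1},\tau_j]$ the product $QR$ is therefore a positive function times $(t-c_j)(t-\xi_j)$, and all the assertions follow.
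\end{proof}

In particular $h$ never vanishes, and
\begin{equation}\label{prod}
R(t)=R(0)\prod_{j=1}^d\frac{\sin\frac{\xi_j-t}2}{\sin\frac{\xi_j}2}.
\end{equation}
Let $\omega$ be the continuous argument of $R+iR'/\nu$ with $\omega(0)=0$. It meets $\frac\pi2+\pi\mathbb Z$ exactly at the zeros of $R$, and there $\omega'=-\nu<0$. So $\omega(\xi_j)=-(j-\frac12)\pi$ and $\omega(2\pi)=-d\pi$. The continuous argument $A=\varphi+\omega$ of $h$ therefore satisfies
\begin{equation}\label{A}
\begin{gathered}
A'=QR/|h|^2,\qquad A(t+2\pi)=A(t)+2\pi\alpha,\\
A(\xi_j)=\beta+\nu\xi_j-(j-\tfrac12)\pi.
\end{gathered}
\end{equation}

The next lemma is a Sturm-type comparison.

\begin{lemma}\label{sturm}
Let $u<v$, $A(u)=A(v)$, and $R\ne0$ on $(u,v)$. If $A>A(u)$ on $(u,v)$, then $|h(u)|<|h(v)|$. If $A<A(u)$ on $(u,v)$, then $|h(u)|>|h(v)|$.
\end{lemma}

\begin{proof}
The oscillation of $\omega$ on $[u,v]$ is at most $\pi$, and $\varphi$ increases. So $A(t)-A(v)<\pi$ and $A(t)-A(u)>-\pi$ for $u<t<v$. Hence $\sin(A-A(u))$ has the sign of $A-A(u)$ on $(u,v)$. Put $W(t)=\cos(\varphi(t)-A(u))$. By \eqref{supp},
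$$
\Bigl(\frac WR\Bigr)'=-\frac{\nu|h|\sin(A-A(u))}{R^2}.
$$
At $u$ and at $v$ we have $R+iR'/\nu=|h|(W+iW'/\nu)$. So $W/R$ tends to $1/|h|$ at both ends, by l'Hospital's rule if $R$ vanishes there. The lemma follows from the monotonicity of $W/R$.
\end{proof}

A \emph{gap} is a maximal open interval of $\mathbb R$ without contacts. Extend $c_j$, $\xi_j$ and $I_j$ to all $j\in\mathbb Z$ by translations through $2\pi$.

\begin{lemma}\label{gap}
Let $(s,s')$ be a gap. If it contains no point $c_j$ with $c_j\ne\xi_j$, then $A$ is strictly increasing on $[s,s']$. If it contains such a point, then $I_j\subset[s,s']$, $QR>0$ on $(s,s')\setminus I_j$, and
$$
A(s)\le A(\xi_j)\le A(s').
$$
If moreover $A(s)=A(s')$, then $\xi_j\in\{s,s'\}$ and $|h(s)|\ne|h(s')|$.
\end{lemma}

\begin{proof}
If $c_k\ne\xi_k$, then $I_k\setminus\{\xi_k\}$ contains no contact, by Lemmas \ref{contact} and \ref{zeros}. So a gap that meets an interval $I_k$ contains $c_k$, and its closure contains $I_k$. By Lemma \ref{var} this happens for at most one $k$. This gives the first assertion, the inclusion, and the sign of $QR$.

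Suppose $s<c_j<\xi_j\le s'$. Then $A$ strictly increases on $[s,c_j]$, decreases on $[c_j,\xi_j]$ and increases on $[\xi_j,s']$, and $R\ne0$ on $(s,\xi_j)$. If $A(\xi_j)<A(s)$, then $A(v)=A(s)$ for some $v\in(c_j,\xi_j)$. By Lemma \ref{sturm}, $F(e^{iv})=\lambda F(e^{is})$ with $\lambda>1$. Since $\Lambda$ is radial, $v$ is a contact inside the gap, which is impossible. So $A(s)\le A(\xi_j)\le A(s')$. If $A(s)=A(s')$, then $\xi_j=s'$, and Lemma \ref{sturm} gives $|h(s)|<|h(s')|$.

Suppose $s\le\xi_j<c_j<s'$. If $A(\xi_j)>A(s')$, then $A(u)=A(s')$ for some $u\in(\xi_j,c_j)$, and the second part of Lemma \ref{sturm} makes $u$ a contact. So again $A(s)\le A(\xi_j)\le A(s')$. Equality of the outer terms forces $\xi_j=s$ and $|h(s)|>|h(s')|$.
\end{proof}

\begin{theorem}\label{univ}
Let $p$ be extremal for a radial set $\Lambda$, with $F_p(1)\notin\Lambda$. Then $zp(z)^T$ and $zp(z^T)$ are univalent in $\D$, and the latter has $(n-1)T$ distinct critical points, all on $\partial\D$.
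\end{theorem}

\begin{proof}
Let $1\le j\le d$ and $c_j\ne\xi_j$. By Lemma \ref{gap}, the closure of the gap containing $c_j$ contains a point $v_j$, separated from $\xi_j$ by $c_j$, with $A(v_j)=A(\xi_j)$. Let $J_j$ be the open interval between $v_j$ and $\xi_j$. These intervals lie in distinct gaps inside $(0,2\pi)$. The function $A$ has zero increment over each of them and increases on the rest of $[0,2\pi]$. Its total increment is $2\pi/T$.

Take $w\notin F(\partial\D)\cup\{0\}$ whose argument is not that of $F(e^{it})$ for any $t$ among $0,c_j,\xi_j,v_j$. By the argument principle, the number of solutions of $F(z)=w$ in $\D$ is the sum of $\operatorname{sign}A'(t)$ over those $t\in(0,2\pi)$ for which
$$
TA(t)\equiv\arg w\pmod{2\pi},\qquad |h(t)|^T>|w|.
$$
At most one such $t$ lies outside $\bigcup J_j$. In $J_j$ the solutions of the congruence form pairs with equal values of $A$, one on each side of $c_j$. By Lemma \ref{sturm}, the member with $A'<0$ has the larger $|h|$. So each $J_j$ contributes at most $0$ to the sum, and $w$ is taken at most once. Such points $w$ are dense and $F$ is open, so $F$ is univalent. In particular $p\ne0$ in $\D$.

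Let $G(z)=zp(z^T)$, so that $G(z)^T=F(z^T)$. If $G(z_1)=G(z_2)$ with $z_1,z_2\in\D$, then $z_1^T=z_2^T$, and division by $p(z_1^T)$ gives $z_1=z_2$. Finally $G'(z)=Tq(z^T)$, and Lemma \ref{var} applies.
\end{proof}

\section{Solution of the extremal problems}

\subsection{The case of a ray}

\begin{theorem}\label{ray}
Let $n\ge2$ and $T\ge1$. The polynomial $M_n(T)F_0$ omits $(-\infty,-1]$ in $\D$. If $p$ is a complex polynomial of degree at most $n-1$ and $F_p$ omits this ray in $\D$, then
$$
\max_{|z|\le1}|F_p(z)|\le M_n(T).
$$
Equality holds if and only if $F_p(z)=M_n(T)F_0(e^{i\gamma}z)$ for some real $\gamma$.
\end{theorem}

\begin{proof}
Let $p$ be extremal for $\Lambda_1$, and put $F=F_p$, $M=M(\Lambda_1)$. By Lemma \ref{exist}, such a $p$ exists and Section 4 applies to it. It suffices to show that $F=M_n(T)F_0$.

The trigonometric polynomial $\Im F(e^{it})$ is not identically zero, so there are finitely many contacts $s_1<\dots<s_m$ in $(0,2\pi)$. Since $h(s_i)^T<0$, we have $A(s_i)\in\pi\alpha+2\pi\alpha\mathbb Z$. The gap $(s_m,s_1+2\pi)$ contains no zero of $Q$, by Lemma \ref{var}. So Lemma \ref{gap} and \eqref{A} give
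$$
A(s_1)\le\dots\le A(s_m)<A(s_1+2\pi)=A(s_1)+2\pi\alpha.
$$
Consequently
\begin{equation}\label{equal}
A(s_1)=\dots=A(s_m).
\end{equation}

Every $\xi_j$, $1\le j\le d$, is a contact. If $c_j$ is a contact, this is Lemma \ref{zeros}. Otherwise $c_j$ is the only zero of $Q$ in some gap $(s_i,s_{i+1})$, and $\xi_j$ is an end of that gap by \eqref{equal} and Lemma \ref{gap}. Now \eqref{A} and \eqref{equal} show that $\xi_{j+1}-\xi_j=\pi/\nu$ for $1\le j<d$.

By \eqref{prod}, the condition $R'(0)=0$ reads $\sum_{j=1}^d\cot(\xi_j/2)=0$. This sum strictly decreases when the progression is shifted to the right within $(0,2\pi)$. It vanishes for the progression $\psi_1,\dots,\psi_d$, which has step $\pi/\nu$ and is symmetric about $\pi$. Hence $\xi_j=\psi_j$. Then $A(\xi_j)=\beta+\pi\alpha$, so $\beta\in2\pi\alpha\mathbb Z$ and $F(1)=e^{iT\beta}R(0)^T=M$.

Since $\psi_j=\pi-(n-2j)\theta$, the Gaussian binomial theorem gives
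$$
\eta(z):=\prod_{j=1}^d\bigl(1-ze^{-i\psi_j}\bigr)=\sum_{k=0}^dz^k\prod_{l=1}^k\frac{\sin(n-l)\theta}{\sin l\theta}.
$$
We have $R(t)=R(0)e^{-idt/2}\eta(e^{it})/\eta(1)$. Substitution in \eqref{supp} yields
$$
\frac{p(z)}{p(1)}=\frac{(d+\alpha)\eta(z)-z\eta'(z)}{\nu\,\eta(1)}.
$$
The coefficients of this polynomial are proportional to \eqref{coef}, and its value at $1$ is $1$. So it is $p_0$, and $F=MF_0$.

It remains to find $M$. As $F$ has real coefficients, the set of contacts and the function $|h|$ are symmetric about $\pi$. If $\pi$ were not a contact, it would lie in a gap $(s_i,s_{i+1})$ with $|h(s_i)|=|h(s_{i+1})|$, contrary to \eqref{equal} and Lemma \ref{gap}. So $F(-1)\le-1$. On $(-1,0]$ the function $F$ is real and omits $-1$, and $F(0)=0$. Hence $F(-1)=-1$, and
$$
M^{1/T}=\frac{|h(0)|}{|h(\pi)|}=\frac{R(0)}{|R(\pi)+iR'(\pi)/\nu|}.
$$
We apply \eqref{prod} with $\xi_j=\psi_j$ and $\psi_{n-j}=2\pi-\psi_j$. If $d$ is even, then $R'(\pi)=0$ and $|R(\pi)|=R(0)\prod_{j\le d/2}\cot^2(\psi_j/2)$. If $d$ is odd, then $R(\pi)=0$ and $|R'(\pi)|=\frac12R(0)\prod_{j<d/2}\cot^2(\psi_j/2)$. In both cases $M=M_n(T)$.
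\end{proof}

{\bf Remark.} If $n\ge3$, then $m\ge d\ge2$. By \eqref{equal} and Lemma \ref{gap}, $|h(s_1)|\ne|h(s_2)|$. Also $|F_0|<1$ on $\partial\D\setminus\{1\}$, since the $a_j^0$ are positive. So $M_n(T)F_0$ takes a value from $(-M_n(T),-1)$ on the unit circle.
\medskip

Theorems \ref{univ} and \ref{ray} give Conjecture A of \cite{DST}.

\begin{corollary}
For all $n$ and $T$ the polynomials $F_0$ and $S_n^{(T)}$ are univalent in $\D$. All zeros of the derivative of $S_n^{(T)}$ are simple and lie on $\partial\D$.
\end{corollary}

\subsection{Dependence on $n$ and $T$}
The two cases of \eqref{M} combine into one integral, which turns the limit \eqref{lim} into inequalities valid for every $n$.

\begin{theorem}\label{growth}
For $n\ge2$ and $T\ge1$,
\begin{equation}\label{int}
\log M_n(T)=2T\int_0^\infty\frac{\sinh\frac uT\,\sinh\frac{(n-1)u}2}{\sinh u\,\cosh\bigl(\frac{n-1}2+\frac1T\bigr)u}\,\frac{du}u.
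\end{equation}
The number $M_n(T)$ is strictly increasing in $n$ and in $T$. For $T\ge2$,
\begin{equation}\label{two}
C_T\Bigl(n-1+\frac2T\Bigr)^2\le M_n(T)\le C_Tn^2.
\end{equation}
\end{theorem}

\begin{proof}
Integrating the classical formula $\int_0^\infty\frac{\cosh yu}{\cosh\nu u}\,du=\frac\pi{2\nu}\sec\frac{\pi y}{2\nu}$ in $y$ gives
$$
\log\tan\Bigl(\frac\pi4+\frac{\pi y}{4\nu}\Bigr)=\int_0^\infty\frac{\sinh yu}{\cosh\nu u}\,\frac{du}u,\qquad |y|<\nu.
$$
The angle $\psi_j/2$ corresponds to $y=2j-1+\alpha-d/2$. With $k=\lfloor d/2\rfloor$, summation gives
$$
\sum_{j=1}^k\log\tan\frac{\psi_j}2=\int_0^\infty\frac{\sinh\bigl((\alpha+k-\frac d2)u\bigr)\sinh ku}{\sinh u\,\cosh\nu u}\,\frac{du}u.
$$
For even $d$ this is \eqref{int}. For odd $d$, the integral in \eqref{int} exceeds the last one by
$$
\int_0^\infty\frac{\cosh\nu u-\cosh(\nu-1)u}{2\sinh u\,\cosh\nu u}\,\frac{du}u
=\frac12\int_0^\infty\Bigl(\tanh\nu u-\tanh\frac u2\Bigr)\frac{du}u.
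$$
This Frullani integral equals $\frac12\log(2\nu)$, and \eqref{int} follows again.

Let $L(x)$ be the right side of \eqref{int} with $n-1$ replaced by a real $x\ge0$. Then $L(0)=0$, and
\begin{align*}
L'(x)&=\int_0^\infty\frac{\sinh2\alpha u}{2\alpha\sinh u}\,\frac{du}{\cosh^2(\frac x2+\alpha)u}\\
&=\int_0^\infty\frac{\tanh\alpha u}{\alpha\sinh u}\,\frac{du}{(\cosh\frac{xu}2+\tanh\alpha u\,\sinh\frac{xu}2)^2}.
\end{align*}
The second form is positive and strictly decreasing in $\alpha$. This proves both monotonicity statements. For $\alpha=\frac12$ we have $L'(x)=2/(x+1)$. For $\alpha\le\frac12$ we have $\sinh2\alpha u\le2\alpha\sinh u$. Thus for $T\ge2$,
$$
\frac2{x+1}\le L'(x)\le\frac2{x+2\alpha}.
$$
So $e^{L(x)}/(x+1)^2$ is nondecreasing and $e^{L(x)}/(x+2\alpha)^2$ is nonincreasing. Both tend to $C_T$ by \eqref{lim}, which proves \eqref{two}.
\end{proof}

The same proof gives \eqref{two} for $n=1$, with $M_1(T)=1$.

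\subsection{The case of a half-plane, $T=2$}

\begin{theorem}\label{half}
Let $T=2$ and $n\ge2$. Then $M(\Lambda_2)$ equals
$$
D_n=\frac14\Bigl(P_n-\frac1{P_n}\Bigr)^2,\qquad\text{where}\quad P_n=\prod_{j=1}^n\cot\frac{(4j-3)\pi}{8n}.
$$
The extremal polynomial is unique up to sign and has real coefficients.
\end{theorem}

\begin{proof}
Let $p$ be extremal. Section 4 applies, with $2\varphi(t)=nt+2\beta$. At a contact $s$ the function $\Re h^2$ attains its minimum $-1$. There $Q(s)\ne0$, since otherwise $(h^2)''=2h^2\cdot h''/h$ would have negative real part by Lemma \ref{contact}. So the equation $\Re(hh')=0$ says that $k=e^{2i\varphi}(R+iR'/\nu)$ is real at $s$, and $\Re h^2=-1$ says that $kR=-1$. Hence
\begin{equation}\label{hyp}
e^{-2i\varphi}=-R\,(R+iR'/\nu)\qquad\text{at every contact}.
\end{equation}
The real and imaginary parts of \eqref{hyp} show that $V=R^2+\cos2\varphi$ and $V'$ vanish at the contacts.

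Now $V$ is a trigonometric polynomial of degree $n$ that takes positive values. By Lemma \ref{var} there are at least $n$ contacts in $(0,2\pi)$. So there are exactly $n$, they satisfy $s_1<c_1<s_2<\dots<c_d<s_n$, and $V=U^2$, where $U$ is a positive multiple of $\prod_{j=1}^n\sin\frac{s_j-t}2$. Thus
\begin{equation}\label{pell}
(U-R)(U+R)=\cos2\varphi.
\end{equation}

We determine which zeros of $\cos2\varphi$ belong to each factor. By \eqref{hyp} and Lemma \ref{contact}, $QR>0$ at each $s_j$, so $R(s_j)$ has sign $(-1)^{j-1}$. On $(s_j,s_{j+1})$, $1\le j<n$, the ratio $R/U$ therefore runs from $-\infty$ to $+\infty$. It takes the value $-1$ and afterwards the value $1$.

On $[s_n-2\pi,s_1]$ we have $R>0$ and $|\omega|<\pi/2$. The function $2\varphi+\omega=\varphi+A$ strictly increases there, and by \eqref{hyp} it is an odd multiple of $\pi$ at both ends. So $\cos2\varphi$ is negative at the ends and equals $1$ at some interior point $t_0$. Its zeros $t_0\pm\pi/(2n)$ lie in this interval. At both of them $R/U=1$, because $U>0$.

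This accounts for all $2n$ zeros of $\cos2\varphi$ in a period. Put $\tau=t-t_0$ and $\sigma_j=(4j-3)\pi/(2n)$. A shift by $2\pi$ multiplies $U$ by $(-1)^n$ and $R$ by $(-1)^{n-1}$. It follows that $R/U=1$ at $\tau=\sigma_j$ and $R/U=-1$ at $\tau=2\pi-\sigma_j$, for $1\le j\le n$. Hence $U-R$ vanishes at the $2n$ points $\tau=\pm\sigma_j$. It is a trigonometric polynomial of degree $n$ in $\tau/2$. Using the shift once more, we get
$$
U\mp R=\kappa\prod_{j=1}^n\Bigl(\cos\frac\tau2\mp\cos\frac{\sigma_j}2\Bigr)
$$
with one constant $\kappa>0$.

So $R$ is even in $\tau$ and $R'(t_0)=0$. By \eqref{prod}, $R'/R$ strictly decreases on $[s_n-2\pi,s_1]$, and therefore $t_0=0$. At $t=0$ the factors $U+R$ and $U-R$ have ratio $P_n^2$, and their product is $1$ by \eqref{pell}. This fixes $\kappa$ and gives $R(0)=(P_n-1/P_n)/2$. Hence $M(\Lambda_2)=R(0)^2=D_n$. Finally $e^{i\beta}=\pm1$ and $R$ is even, so \eqref{supp} determines $p$ up to sign and shows that it is real.
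\end{proof}

\section{Optimal stabilization of cycles}

\subsection{Real multipliers}
The next theorem proves Conjectures B and C of \cite{DST}. Its upper bound allows complex coefficients and asks for stability only at multipliers below $-1$. Its lower bound uses positive coefficients, so the restriction $0<\varepsilon_j<1$ of \cite{DKKS} costs nothing.

\begin{theorem}\label{control}
For all $n\ge2$ and $T\ge1$ we have $\mu_n(T)=M_n(T)$. More precisely, let $\mu^*>1$.

{\rm(i)} If $p\in\mathcal P$ with $p(1)=1$ stabilizes every $\mu\in(-\mu^*,-1)$, then $\mu^*\le M_n(T)$. For $n\ge3$ the inequality is strict.

{\rm(ii)} If $\mu^*<M_n(T)$, choose $\rho\in(0,1)$ with $M_n(T)F_0(\rho)\ge\mu^*$. Then the positive coefficients
$$
a_j=a_j^0\rho^{j-1}/p_0(\rho),\qquad j=1,\dots,n,
$$
have sum $1$ and stabilize every $\mu\in[-\mu^*,1)$.
\end{theorem}

\begin{proof}
(i) Since $F_p(1)=1$, there is $r\in(0,1]$ with $\max_{|z|=r}|F_p|=1$. The function $G(z)=\mu^*F_p(rz)$ has the form $F_{\tilde p}$ with $\tilde p\in\mathcal P$. By \eqref{crit} it omits $(-\mu^*,-1)$ on $\cD$. The set $G(\D)$ is open and lies in the disc $|w|<\mu^*$, so it misses the whole ray $(-\infty,-1]$. Theorem \ref{ray} gives $\mu^*\le M_n(T)$. In case of equality $G$ is a rotation of $M_n(T)F_0$. For $n\ge3$ the Remark excludes this.

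(ii) Here $F_p(z)=F_0(\rho z)/F_0(\rho)$. By Theorem \ref{ray} this function omits $(-\infty,-1/\mu^*]$ on $\cD$. It also omits $(1,\infty)$, because $|F_p|\le1$ there. Now apply \eqref{crit}.
\end{proof}

\begin{corollary}
Let $\mu^*>1$. The least $n$ for which one control stabilizes all $T$-cycles with multipliers in $[-\mu^*,1)$ is the least $n^*$ with $M_{n^*}(T)>\mu^*$. For $T\ge2$,
$$
\sqrt{\mu^*/C_T}<n^*\le\sqrt{\mu^*/C_T}+2-\frac2T.
$$
\end{corollary}

\begin{proof}
The set of multipliers stabilized by a given $p$ is open, so the first assertion follows from Theorem \ref{control}. For the second, apply \eqref{two} to $n^*$ and $n^*-1$.
\end{proof}

{\bf Examples.} The logistic map $f(x)=4x(1-x)$ has a $3$-cycle with multiplier $-8$. Since
$$
\mu_2(3)=\frac{125}{27}<8<\mu_3(3)=\tan^6\frac{5\pi}{16}\approx11.24,
$$
the range $[-8,1)$ requires $n^*=3$. The vector $(a_1^0,a_2^0,a_3^0)$ is proportional to $(7,\,8\cos\frac{3\pi}8,\,1)$. We may take $\rho=0.9$, which gives $\varepsilon_1\approx0.337$ and $\varepsilon_2\approx0.077$.

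For the $7$-cycles of the same map we take $\mu^*=128$. Here $\mu_7(7)\approx112$ and $\mu_8(7)\approx150$, so $n^*=8$. If these cycles are treated as equilibria of the seventh iterate, as in \cite{DKKS}, the same range requires $17$ coefficients.

\subsection{Complex multipliers}
By \eqref{crit}, $p$ stabilizes the disc $|\mu+r|<r$ exactly when $2r\,\Re F_p\ge-1$ on $\cD$. So Theorem \ref{half} gives the following.

\begin{corollary}
Let $T=2$. Real coefficients $a_1,\dots,a_n$ with sum $1$ that stabilize the whole disc $|\mu+r|<r$ exist if and only if $2r\le D_n$.
\end{corollary}

For instance, $D_2=8-4\sqrt2\approx2.343$ and $D_3=73-40\sqrt3\approx3.718$. These exceed the thresholds $9/4$ and $\tan^4\frac{3\pi}{10}\approx3.589$ proposed for this problem in \cite[Section 2.2]{DSSF}.

\section{Conclusion}

Problems 1 and 2 are now solved for every cycle length. The threshold is \eqref{M}, the limiting optimal coefficients are \eqref{coef}, and the corresponding mapping is univalent. With a fixed number of delays, a longer cycle admits a strictly larger interval of multipliers.

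For the half-plane with $T\ge3$, Theorem \ref{univ} shows that the extremal mappings are univalent, but we have not found the extremal value. The stability considered here is local, and the questions of \cite{DKKS} about basins of attraction are not addressed.

\end{document}
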